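\documentclass[a4paper,11pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\operatorname{opt}}
\newcommand{\TOP}{\operatorname{top}}
\newcommand{\con}{\operatorname{conv}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Robust matchings: a randomized ratio of $9/11$\\ and the exact asymptotic ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the robust matching game, Alice commits to a matching of a weighted graph before Bob names a cardinality $k$. She is paid the weight of her $k$ heaviest edges, divided by the largest weight of a matching with at most $k$ edges. Matuschke, Skutella, and Soto showed that a random matching can secure an expected payoff of $1/\ln(4)\approx0.721$, and that no strategy can always secure more than $(2+\sqrt2)/4\approx0.854$.

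We raise the guarantee to $9/11\approx0.818$ and extend it to all $2$-extendible independence systems. We also determine the asymptotic ratio exactly: if Bob has to name a large cardinality, a single deterministic matching secures a payoff arbitrarily close to $(2+\sqrt2)/4$. The same constant is the exact ratio for fractional matchings. As a by-product, we obtain a randomized approximation scheme for maximum priority matching.
\end{abstract}

\section{Introduction}

The robust matching game of Hassin and Rubinstein~\cite{HR} is played on a graph with non-negative edge weights. Alice moves first and picks a matching $M$. Bob answers with a number $k$, and Alice keeps only the $k$ heaviest edges of $M$. Her payoff is their weight relative to that of the best matching with at most $k$ edges. Hassin and Rubinstein proved that Alice can always obtain $1/\sqrt2$. The path with three edges of weights $1,\sqrt2,1$ shows that a deterministic Alice cannot do better.

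Matuschke, Skutella, and Soto~\cite{MSS} studied two relaxations of this game. In the \emph{randomized} game, Alice draws her matching from a distribution, and Bob sees only the distribution. In the \emph{asymptotic} game, Alice is deterministic, but Bob must pick $k\ge K$ for a large constant $K$. For both games, they showed that the best possible guarantee lies between $1/\ln(4)$ and
\[
\rho:=\frac{1+1/\sqrt2}{2}=\frac{2+\sqrt2}{4},
\]
where the upper bound comes from the same path, or from disjoint copies of it.

In this paper, we close the gap for the asymptotic game by showing that $\rho$ is the correct value. For the randomized game, we raise the lower bound to $9/11$. This removes almost three quarters of the gap, but we do not determine the exact value of that game.

\subsubsection*{Notation}
Throughout, $\calI$ is an independence system on a finite set $E$ with weights $w\colon E\to\reals_+$, and $n\ge1$ is the largest size of an independent set. We write $S_k$ for the set of the $k$ heaviest elements of $S$ (all of $S$ if $|S|\le k$). We let $\OPT_k:=\max\{w(S):S\in\calI,\ |S|\le k\}$ and fix a set $O^k$ attaining this maximum. A random set $S\in\calI$ is \emph{$\alpha$-robust} if $\E[w(S_k)]\ge\alpha\OPT_k$ for all $k\in\nats$; it is enough to check $k\le n$. We write $x^+:=\max\{x,0\}$, and a sum whose upper limit is below its lower limit is zero.

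The system $\calI$ is \emph{$2$-extendible}~\cite{Mestre,KM} if for all $X,Y\in\calI$ and $y\in Y\setminus X$ there is a set $Z\subseteq X\setminus Y$ with $|Z|\le2$ and $(X\cup\{y\})\setminus Z\in\calI$. Examples are matchings, $b$-matchings, intersections of two matroids, and matroid parity systems.

\subsection{Related work}
The deterministic ratio $1/\sqrt2$ was extended to matroid intersection by Fujita, Kobayashi, and Makino~\cite{FKM}, and to $2$-extendible systems by Kakimura and Makino~\cite{KM}. The randomized ratio $1/\ln(4)$ of~\cite{MSS} holds for the \emph{bit-concave} systems, which form a proper subclass of the $2$-extendible ones. It is obtained by randomly rounding the weights to powers of two and taking a lexicographically maximal solution, and~\cite{MSS} shows that the analysis of this algorithm is tight. B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{BKYY} determined the quality of lexicographically maximal solutions for other separations of the weights. Randomized robustness for knapsack and general independence systems was studied by Kobayashi and Takazawa~\cite{KT} and by Kawase and Sumita~\cite{KS}. We are not aware of an earlier improvement of $1/\ln(4)$ for matchings, in either the randomized or the asymptotic game.

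Our proofs borrow several ideas. Concatenating optimal solutions of growing size is a standard device in incremental maximization~\cite{BDG,DKSW}. Choosing the concatenation by an optimal path in an auxiliary network goes back to the work of Goemans and Kleinberg~\cite{GK} on minimum latency. The minimax link between robust distributions and priorities is taken from~\cite{MSS}, and the use of a convex function of the weights from~\cite{HR}. For the asymptotic game, we use the dependent rounding of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ}, together with the usual step of fixing some heavy elements first.

\subsection{Our contribution}

\subsubsection*{Randomized robustness}
Every $2$-extendible system has a $9/11$-robust random independent set (Theorem~\ref{thm:random}). Alice builds her set from blocks, each of which is cut out of an optimal set $O^k$, and she chooses the blocks by following a flow in a small network. For matchings and matroid intersection, this takes polynomial time.

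\subsubsection*{Fractional robustness}
If Alice may play a point of the polytope $\con(\calI)$, then the best guarantee for $2$-extendible systems is exactly $\rho$ (Theorem~\ref{thm:frac}). The proof reduces the problem to an inequality for distributions on the real line.

\subsubsection*{Asymptotic robustness}
For matchings and matroid intersection, the fractional solution can be rounded with almost no loss at large cardinalities. This gives the optimal asymptotic ratio $\rho$ (Theorem~\ref{thm:asym}). The same rounding improves the approximation factor for maximum priority matching from $1/\ln(4)$ to $1-\eps$, by a randomized algorithm (Corollary~\ref{cor:priority}).

\section{Randomized robustness}\label{sec:random}

The goal of this section is the following result.

\begin{theorem}\label{thm:random}
Every $2$-extendible system with non-negative weights admits a $9/11$-robust random independent set. Given $O^1,\dots,O^n$ and an independence oracle, such a distribution can be computed in polynomial time.
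\end{theorem}

We describe the algorithm in Section~\ref{sec:algorithm}. Its analysis has two parts. Section~\ref{sec:layers} bounds each value $\OPT_k$ in terms of a longest path in Alice's network. Section~\ref{sec:average} shows that these bounds lose at most a factor of $11/9$ on average.

We begin with two standard facts, which are used again in Section~\ref{sec:frac}. The first is our only use of extendibility.

\begin{lemma}\label{lem:augment}
Let $\calI$ be $2$-extendible and $S,N\in\calI$. Then there is a set $N'\subseteq N\setminus S$ with $|N\setminus N'|\le2|S|$ and $S\cup N'\in\calI$. In particular, for $1\le q\le|N|-2|S|$, the $q$-th heaviest element of $N'$ weighs at least as much as the $(2|S|+q)$-th heaviest element of $N$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Let $y\in S$, and let $N''$ be the set obtained for $S\setminus\{y\}$. If $y\in N''$, take $N'=N''\setminus\{y\}$. Otherwise, apply the definition to $X=(S\setminus\{y\})\cup N''$ and $Y=S$, and take $N'=N''\setminus Z$.
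\end{proof}

\begin{lemma}\label{lem:hull}
Let $c_1,\dots,c_n>0$ and $0=\Psi(0)\le\dots\le\Psi(n)$. There are $m_1\ge\dots\ge m_n\ge0$ such that $\Psi(r)\le\sum_{j=1}^rc_jm_j$ for all $r$, with equality for all $r$ in
\[
\calJ:=\{0,n\}\cup\{r<n:m_r>m_{r+1}\}.
\]
In particular, $\Psi(r)-\Psi(J)\le\sum_{j=J+1}^rc_jm_j$ whenever $J\in\calJ$ and $J\le r\le n$.
\end{lemma}

\begin{proof}
Take the slopes of the least concave majorant of the points $(c_1+\dots+c_r,\Psi(r))$, $0\le r\le n$. The majorant passes through the given points at both ends and at each of its breakpoints.
\end{proof}

\subsection{An algorithm that concatenates blocks}\label{sec:algorithm}

Let $a_{k,1}\ge\dots\ge a_{k,k}$ be the weights of the elements of $O^k$, padded with zeros if $|O^k|<k$. Alice fills the positions $1,\dots,n$ from left to right. After she has filled $J$ positions, all but $2J$ elements of $O^k$ are still available to her.

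Accordingly, we define a network on the nodes $0,\dots,n$. For all $0\le J<r$ and $J+r\le k\le n$, it has an arc $(J,r,k)$ from $J$ to $r$. This arc \emph{promises} the weight $a_{k,J+j}$ to each position $j\in\{J+1,\dots,r\}$. For each $r\geq1$, there is also an idle arc from $r-1$ to $r$, which promises weight $0$ to position $r$. A path $P$ from $0$ to $n$ thus makes exactly one promise $b^P_j$ to every position $j$.

\begin{lemma}\label{lem:realize}
For every path $P$ from $0$ to $n$, there is a set $S\in\calI$ with $w(S_k)\ge\sum_{j=1}^kb^P_j$ for all $k\le n$.
\end{lemma}

\begin{proof}
We walk along $P$. At node $J$, we hold an independent set $S$ whose elements occupy distinct positions in $\{1,\dots,J\}$, such that each positive promise made so far is met by an element of at least that weight. On an arc $(J,r,k)$, we apply Lemma~\ref{lem:augment} to $S$ and $O^k$. For $q=1,\dots,r-J$, we put the $q$-th heaviest element of $N'$, if it exists, at position $J+q$. The promise to this position is $a_{k,2J+q}$. If it is positive, then $|O^k|\ge2J+q$, and the promise is met because $|S|\le J$.
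\end{proof}

The next lemma says that Alice has a good path against every mixed strategy of Bob.

\begin{lemma}\label{lem:path}
For all $\mu_1,\dots,\mu_n\ge0$, there is a path $P$ from $0$ to $n$ with
\[
\sum_{k=1}^n\mu_k\sum_{j=1}^kb^P_j\ \ge\ \frac9{11}\sum_{k=1}^n\mu_k\OPT_k.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:random}, assuming Lemma~\ref{lem:path}]
By the minimax theorem, there is a random path $P$ with $\E[\sum_{j\le k}b^P_j]\ge\frac9{11}\OPT_k$ for all $k\le n$. Lemma~\ref{lem:realize} turns it into a $9/11$-robust random set. The expectations are linear in the unit flow induced by $P$. A suitable flow can therefore be found by a linear program with $O(n^3)$ variables and then decomposed into paths. The sets $Z$ in the proof of Lemma~\ref{lem:augment} can be found by enumeration.
\end{proof}

\subsection{Bounding the optimal values by a longest path}\label{sec:layers}

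We now prove Lemma~\ref{lem:path}. Since there are finitely many paths, we may assume $\mu_n>0$ by continuity. Define the \emph{priorities} $c_r:=\sum_{k=r}^n\mu_k$ for $r\le n$. It is convenient to put $c_r:=c_n$ for $r>n$. The sequence $c$ is positive and non-increasing, and we write $C(r):=c_1+\dots+c_r$.

Let the length of an arc be the sum of its promises, where the promise to position $j$ is multiplied by $c_j$. Let $\Psi(r)$ be the length of a longest path from $0$ to $r$. Our task is to show that $\sum_k\mu_k\OPT_k\le\frac{11}9\Psi(n)$.

The idle arcs make $\Psi$ non-decreasing, so Lemma~\ref{lem:hull} provides numbers $m_r$ and a set $\calJ$. For $J\in\calJ$ and $2J<k\le n$, the arc $(J,k-J,k)$ gives
\begin{equation}\label{eq:block}
\sum_{d=2J+1}^kc_{d-J}\,a_{k,d}\ \le\ \Psi(k-J)-\Psi(J)\ \le\ \sum_{r=J+1}^{k-J}c_rm_r.
\end{equation}
We bound $\OPT_k$ by a non-negative combination of these inequalities. For $J\in\calJ$ and $k\ge0$, let
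\[
B(J,k):=\sum_{d=2J+1}^kc_{d-J}=\sum_{r=J+1}^{k-J}c_r.
\]
For $k\ge1$, let $J(k)$ be the largest $J\in\calJ$ with $2J<k$.

\begin{lemma}\label{lem:multipliers}
There are vectors $0=g^0\le g^1\le g^2\le\cdots$ in $\reals^\calJ$ such that, for all $k\geq1$, the vectors $g^k$ and $g^{k-1}$ differ at most in coordinate $J(k)$, and
\begin{equation}\label{eq:supply}
\sum_{J\in\calJ}g^k_J\,B(J,k)=k.
\end{equation}
In particular, $g^k_J>0$ implies $2J<k$.
\end{lemma}

\begin{proof}
We use induction on $k$. Since $B(J(k),k)>0$, it suffices to show $\sum_Jg^{k-1}_JB(J,k)\le k$; we can then raise coordinate $J(k)$ until~\eqref{eq:supply} holds. The case $k=1$ is trivial. For $k\ge2$, every $J$ with $g^{k-1}_J>0$ satisfies $2J<k-1$, and so
\[
B(J,k)-B(J,k-1)=c_{k-J}\le c_{k-1-J}=B(J,k-1)-B(J,k-2).
\]
Using $g^{k-1}\ge g^{k-2}$ and the induction hypothesis, we get $\sum_Jg^{k-1}_JB(J,k)\le2(k-1)-(k-2)=k$.
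\end{proof}

Fix $k\le n$, multiply~\eqref{eq:block} by $g^k_J$, and sum over $J$. On the left, $a_{k,d}$ receives the coefficient $s_d:=\sum_{J:\,2J<d}g^k_Jc_{d-J}$. For every $D\le k$, we have
\[
\sum_{d=1}^Ds_d=\sum_Jg^k_JB(J,D)\ge\sum_Jg^D_JB(J,D)=D.
\]
As $a_{k,d}$ is non-negative and non-increasing in $d$, summation by parts shows that $\sum_ds_da_{k,d}\ge\sum_da_{k,d}=\OPT_k$.

On the right, we split $m$ into layers. Let $m_{n+1}:=0$ and $\delta_R:=m_R-m_{R+1}\ge0$, so that $m_r=\sum_{R=r}^n\delta_R$ and $\delta_R=0$ for $R\notin\calJ$. We obtain
\[
\OPT_k\le\sum_{R=1}^n\delta_R\,U_k(R),\qquad\text{where}\qquad U_k(R):=\sum_{J\in\calJ}g^k_J\sum_{r=J+1}^{\min\{R,\,k-J\}}c_r.
\]
Moreover, $\Psi(n)=\sum_{r=1}^nc_rm_r=\sum_{R=1}^n\delta_RC(R)$. Lemma~\ref{lem:path} therefore follows once we show
\begin{equation}\label{eq:goal}
\sum_{k=1}^n\mu_kU_k(R)\ \le\ \frac{11}9\,C(R)\qquad\text{for all }R\in\calJ\setminus\{0\}.
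\end{equation}

\subsection{The loss in a single layer}\label{sec:average}

Fix $R\in\calJ\setminus\{0\}$ and write $U_k:=U_k(R)$. This number is defined for all $k\ge0$ and is non-decreasing in $k$. For $1\le i\le R$, let
\[
y_i:=U_{R+i}-U_{R+i-1}\geq0,\qquad z_i:=c_{R+i},\qquad\bar c_i:=\frac{C(J^+)-C(J)}{J^+-J},
\]
where $J$ and $J^+$ are the consecutive elements of $\calJ$ with $J<i\le J^+$. Since $R\in\calJ$, we have $J^+\le R$, and hence $\bar c_i\ge c_R$ and $\sum_{i=1}^R\bar c_i=C(R)$.

\begin{lemma}\label{lem:facts}
The following statements hold.
\begin{enumerate}
\item[(i)] $U_k=k$ for $k\le R$, and $U_k=U_{2R}$ for $k\ge2R$.
\item[(ii)] $y_i\le1-z_i/\bar c_i$ for $1\le i\le R$.
\item[(iii)] $U_{2R}\le2R\cdot C(R)/C(2R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:supply}, we have $U_k+T_k=k$, where
\[
T_k:=\sum_{J'\in\calJ}g^k_{J'}\sum_{r=\max\{J',R\}+1}^{k-J'}c_r.
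\]

(i) For $k\le R$, we have $T_k=0$. Now let $k\ge2R$. Only indices $J<R$ contribute to $U_k$, and their inner sums end at $R$. Their coefficients equal $g^{2R}_J$, because $J(d)\ge R$ for all $d>2R$.

(ii) Let $k:=R+i$, let $J<i\le J^+$ be as above, and let $\Gamma:=\sum_{J'\le J}g^k_{J'}$. Every term of $T_k$ is at least the corresponding term of $T_{k-1}$. For $J'\le J$, we have $k-J'>R$, so the inner sum gains the summand $c_{k-J'}\ge c_k$. Therefore
\[
1-y_i=T_k-T_{k-1}\ge z_i\Gamma,
\]
and it remains to show $\Gamma\ge1/\bar c_i$.

Let $D:=J+J^+\le k$. Since $J(d)=J$ for $2J<d\le D$, the vectors $g^D$ and $g^{2J}$ differ at most in coordinate $J$. As $B(J,2J)=0$, it follows that $\sum_{J'}g^D_{J'}B(J',2J)=2J$. Subtracting this from~\eqref{eq:supply} for $D$ gives
\[
J^+-J=\sum_{J'\le J}g^D_{J'}\sum_{d=2J+1}^Dc_{d-J'}\le\Gamma\sum_{d=2J+1}^Dc_{d-J}=\Gamma\,\bigl(C(J^+)-C(J)\bigr).
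\]

(iii) The vector $g^{2R}$ is supported on indices $J<R$. For each of them, the monotonicity of $c$ gives
\[
\frac1{R-J}\sum_{r=R+1}^{2R-J}c_r\ge\frac{C(2R)-C(R)}R\qquad\text{and}\qquad\frac1{R-J}\sum_{r=J+1}^Rc_r\le\frac{C(R)}R.
\]
Hence $T_{2R}\ge U_{2R}\,(C(2R)-C(R))/C(R)$. Now use $U_{2R}+T_{2R}=2R$.
\end{proof}

By summation by parts and~(i),
\[
\sum_{k=1}^n\mu_kU_k=\sum_{k=1}^nc_k(U_k-U_{k-1})\le C(R)+\sum_{i=1}^Rz_iy_i.
\]
Part~(ii) alone gives $z_iy_i\le\bar c_i/4$, and thus a robustness of $4/5$. Equality would require $y_i=1/2$ and $z_i=\bar c_i/2$ for all $i$, which~(iii) forbids. The next lemma quantifies this. It proves~\eqref{eq:goal} and so completes the proof of Lemma~\ref{lem:path}.

\begin{lemma}
It holds that $\sum_{i=1}^Rz_iy_i\le\frac29\,C(R)$.
\end{lemma}

\begin{proof}
Rescale $z$, $\bar c$, and $C$ by the factor $1/c_{R+1}$. This preserves~(ii) and~(iii) and ensures $z_i\le1\le\bar c_i$. Let $X$, $y$, $Z$, and $A$ be the averages over $i\in\{1,\dots,R\}$ of $z_iy_i$, $y_i$, $z_i$, and $\bar c_i$, respectively. We must show $X\le\frac29A$. Part~(iii) states that $1+y\le2A/(A+Z)$, that is,
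\begin{equation}\label{eq:Z}
\frac ZA\le\frac{1-y}{1+y}.
\end{equation}

Suppose first that $y\ge1/2$. Then $Z\le A/3$. By~(ii), we have $z_iy_i\le z_i-z_i^2/\bar c_i\le z_i/3+\bar c_i/9$, and so $X\le Z/3+A/9\le\frac29A$. Suppose next that $A\ge9y/2$. Then $X\le y\le\frac29A$. We may therefore assume $y<1/2$ and $A<9y/2$.

We claim that, for every $i$,
\begin{equation}\label{eq:pointwise}
z_iy_i\le\frac27\,y_i+\frac{11}{50}\,z_i+\frac{\bar c_i-1}7.
\end{equation}
This is clear if $z_i\le2/7$. Otherwise, by~(ii), it suffices to prove
\[
\Bigl(z-\frac27\Bigr)\Bigl(1-\frac zc\Bigr)\le\frac{11}{50}\,z+\frac{c-1}7\qquad\text{for }0<z\le1\le c.
\]
For a fixed ratio $z/c$, both sides are affine in $c$. So we only need to check the two extremes $c=1$ and $z=1$. There, the inequality of arithmetic and geometric means gives
\begin{align*}
\Bigl(z-\frac27\Bigr)(1-z)&=z\Bigl(\frac97-z-\frac2{7z}\Bigr)\le\frac{9-2\sqrt{14}}7\,z<\frac{11}{50}\,z,\\
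\frac57\Bigl(1-\frac1c\Bigr)-\frac{c-1}7&=\frac{6-c-5/c}7\le\frac{6-2\sqrt5}7<\frac{11}{50}.
\end{align*}

Averaging~\eqref{eq:pointwise}, and using~\eqref{eq:Z} and our assumptions on $y$ and $A$, we get
\[
\frac XA\le\frac17+\frac{11}{50}\cdot\frac{1-y}{1+y}-\frac{1-2y}{7A}\le\frac{13}{63}+\frac{11}{50}\cdot\frac{1-y}{1+y}-\frac2{63y}.
\]
The right-hand side is at most $14/63=2/9$ if and only if $743y^2-543y+100\ge0$. This holds for all $y$, because $543^2=294849<297200=4\cdot743\cdot100$.
\end{proof}

\section{Fractional robustness}\label{sec:frac}

We next let Alice play a point $x$ of $\con(\calI)$, the convex hull of the incidence vectors $\chi_S$ of the independent sets. Once Bob has named $k$, she keeps the heaviest $k$ units of $x$. Their weight is
\[
\TOP_k(x):=\max\Bigl\{\sum_{e\in E}w_ex'_e\,:\,0\le x'\le x,\ x'(E)\le k\Bigr\}.
\]
Let $E_t:=\{e\in E:w_e>t\}$ and $T:=\{0\}\cup\{w_e:e\in E\}$. The greedy solution of this linear program and its dual give
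\begin{equation}\label{eq:top}
\TOP_k(x)=\int_0^\infty\min\{k,x(E_t)\}\,dt=\min_{t\in T}\Bigl(kt+\sum_{e\in E}x_e(w_e-t)^+\Bigr).
\end{equation}
Note that $\TOP_k(\chi_S)=w(S_k)$. Since $\TOP_k$ is concave, the fractional game is at least as favorable to Alice as the randomized one.

\begin{theorem}\label{thm:frac}
For every $2$-extendible system with non-negative weights, there is a point $x\in\con(\calI)$ with $\TOP_k(x)\ge\rho\cdot\OPT_k$ for all $k\in\nats$. The constant $\rho$ is best possible, even for matchings.
\end{theorem}

For the second statement, consider the path with weights $1,\sqrt2,1$. If $x$ has value $p$ on the middle edge, then its ratios for $k=1$ and $k=2$ are at most $p+(1-p)/\sqrt2$ and $p/\sqrt2+1-p$. These two numbers sum to $2\rho$.

\subsubsection*{Outline of the proof}
By duality, it suffices to find a heavy independent set for the weights $\varphi(w_e)$, where $\varphi$ is an arbitrary convex function of a certain form. Lemma~\ref{lem:augment} lets us compare every independent set with the marginal values of this transformed problem. The comparison splits into one term per marginal value, and each term is bounded by an inequality in one dimension.

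Throughout this section, we use the constants
\[
\zeta:=\sqrt2-1\qquad\text{and}\qquad\beta:=1/\rho=4-2\sqrt2=1+\zeta^2.
\]
Note that $\zeta^2+2\zeta=1$.

\subsection{An inequality on the real line}

\begin{lemma}\label{lem:scalar}
Let $\nu$ be a non-negative measure with finite support in $[0,\infty)$, and let $\varphi(v):=\sum_t\nu_t(v-t)^+$. Let $a\ge0$, and for each $t$ in the support let $v_t$ be a number with $\varphi(v_t)\le a+\varphi(\beta t)/2$. Then
\[
\sum_t\nu_t(v_t-\beta t)^+\le\beta a.
\]
\end{lemma}

\begin{proof}
The hypothesis for $t$ reads $a\ge\sum_{t'}\nu_{t'}\bigl((v_t-t')^+-\frac12(\beta t-t')^+\bigr)$. If $v_t>\beta t$, then all summands are non-negative. We may therefore delete all atoms $t$ with $v_t\le\beta t$. If none remains, we are done. Otherwise, we scale $\nu$ and $a$ by a common factor so that $\nu$ is a probability measure.

Let $\tau\colon(0,1]\to\reals_+$ be the quantile function of $\nu$, and let $v(u):=v_{\tau(u)}$. Define
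\[
\lambda(u):=1+2(\zeta-u)^+,\qquad\text{so that}\qquad\lambda\ge1\quad\text{and}\quad\int_0^1\lambda=\beta.
\]
We have $\varphi(v(u))=\int_0^1(v(u)-\tau(u'))^+du'\ge\int_0^{1/\lambda(u)}(v(u)-\tau(u'))\,du'$. Insert this into the hypothesis, multiply by $\lambda(u)$, and integrate over $u$. This yields $\beta a\ge\int_0^1v-L(\tau)$, where
\[
L(\tau):=\int_0^1\lambda(u)\left(\int_0^{1/\lambda(u)}\tau(u')\,du'+\frac12\int_0^1\bigl(\beta\tau(u)-\tau(u')\bigr)^+du'\right)du.
\]
It thus suffices to show $L(\tau)\le\beta\int_0^1\tau$.

The functional $L$ is subadditive and positively homogeneous. The step function $\tau$ is a non-negative combination of indicator functions of intervals $(z,1]$ with $0\le z<1$. Hence we may assume that $\tau$ is one such indicator. Writing $Q(z):=\int_0^1(z\lambda(u)-1)^+du$, we then have
\begin{align*}
L(\tau)&=\int_0^1(1-z\lambda(u))^+du+\frac{\zeta^2+z}2\int_z^1\lambda(u)\,du\\
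&=1-\beta z+Q(z)+\frac{\zeta^2+z}2\Bigl(1-z+\bigl((\zeta-z)^+\bigr)^2\Bigr).
\end{align*}
Since $2\zeta^2-(\zeta^2+z)(1-z)=(z-\zeta)^2$, the desired inequality $L(\tau)\le\beta(1-z)$ is equivalent to
\begin{equation}\label{eq:z}
2Q(z)+(\zeta^2+z)\bigl((\zeta-z)^+\bigr)^2\le(z-\zeta)^2.
\end{equation}

Let $q:=(1+2\zeta)z-1$, and observe that $Q(z)=\int_0^\zeta(q-2zu)^+du$. If $q\le0$, then $Q(z)=0$, and~\eqref{eq:z} holds because $\zeta^2+\zeta<1$. If $q>0$, then $z>1/(1+2\zeta)>\zeta$, and the left-hand side of~\eqref{eq:z} is $2Q(z)\le q^2/(2z)$. This is at most $(z-\zeta)^2$, because
\[
\sqrt{2z}\,(z-\zeta)-q=(1-\sqrt z)^2\,(1+\sqrt{2z})\ge0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:frac}}

For $s\ge0$, let $F(s):=\max_{N\in\calI}\sum_{e\in N}(w_e-s)$. Then $F(\beta t)\ge\OPT_k-k\beta t$, and so $kt+\rho F(\beta t)\ge\rho\OPT_k$ for all $k$ and all $t\geq0$. By~\eqref{eq:top}, it suffices to find $x\in\con(\calI)$ with
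\[
\sum_{e\in E}x_e(w_e-t)^+\ge\rho F(\beta t)\qquad\text{for all }t\in T.
\]
By the minimax theorem, such a point exists if every probability distribution $\nu$ on $T$ satisfies
\begin{equation}\label{eq:dual}
\sum_t\nu_tF(\beta t)\le\beta\max_{S\in\calI}\sum_{e\in S}\varphi(w_e),\qquad\text{where }\varphi(v):=\sum_t\nu_t(v-t)^+.
\end{equation}

Fix $\nu$, and let $t_0$ be its smallest atom. The function $\varphi$ is convex, and it maps $[t_0,\infty)$ bijectively onto $[0,\infty)$. Its inverse $h\colon[0,\infty)\to[t_0,\infty)$ is increasing, concave, and piecewise linear. Let $\Phi(r)$ be the maximum of $\sum_{e\in S}\varphi(w_e)$ over all $S\in\calI$ with $|S|\le r$. Apply Lemma~\ref{lem:hull} to $\Phi$ with $c\equiv1$. Call the resulting numbers $\psi_1\ge\dots\ge\psi_n$ and the resulting set $\calJ$.

\begin{lemma}\label{lem:threshold}
For every $s\ge t_0$,
\[
F(s)\le2\sum_{r=1}^n\Bigl(h\Bigl(\frac{\psi_r+\varphi(s)}2\Bigr)-s\Bigr)^+.
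\]
\end{lemma}

\begin{proof}
Let $N$ attain $F(s)$. We may assume $w_e>s$ for all $e\in N$. Put $\theta:=\varphi(s)$ and $H(u):=h(\theta+u)-s$. The function $H$ is increasing and concave on $[0,\infty)$, with $H(0)=0$. Let $u_1\ge\dots\ge u_{2n}$ be the numbers $\varphi(w_e)-\theta$ for $e\in N$, padded with zeros, and let $b_r:=(\psi_r-\theta)^+/2$. In this notation, the lemma states that $\sum_{d=1}^{2n}H(u_d)\le2\sum_{r=1}^nH(b_r)$.

We first show that
\begin{equation}\label{eq:tail}
\sum_{d>2J}u_d\le2\sum_{r>J}b_r\qquad\text{for all }J\in\calJ.
\end{equation}
This is trivial if $|N|\le2J$. Otherwise, apply Lemma~\ref{lem:augment} to $N$ and a set $S$ attaining $\Phi(J)$, and add the $|N|-2J$ heaviest elements of $N'$ to $S$. The result is an independent set of size at most $|N|-J$. Hence
\[
\sum_{d=2J+1}^{|N|}(u_d+\theta)\le\Phi(|N|-J)-\Phi(J)\le\sum_{r=J+1}^{|N|-J}\psi_r.
\]
Both sums have $|N|-2J$ terms, and subtracting $\theta$ from each term gives~\eqref{eq:tail}.

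Let $\gamma_r$ be the right derivative of $H$ at $b_r$, and let $\gamma_0:=0$. The sequence $\gamma$ is non-decreasing, and $\gamma_{J+1}=\gamma_J$ unless $J\in\calJ$. By concavity, summation by parts, and~\eqref{eq:tail},
\begin{align*}
\sum_{d=1}^{2n}H(u_d)-2\sum_{r=1}^nH(b_r)&\le\sum_{r=1}^n\gamma_r\,(u_{2r-1}+u_{2r}-2b_r)\\
&=\sum_{J=0}^{n-1}(\gamma_{J+1}-\gamma_J)\Bigl(\sum_{d>2J}u_d-2\sum_{r>J}b_r\Bigr)\le0.\qedhere
\end{align*}
\end{proof}

We apply Lemma~\ref{lem:threshold} with $s=\beta t$ for each atom $t$ of $\nu$. Then, for each $r$, we apply Lemma~\ref{lem:scalar} with $a=\psi_r/2$ and $v_t=h(a+\varphi(\beta t)/2)$. Together they give
\[
\sum_t\nu_tF(\beta t)\le2\sum_{r=1}^n\beta\,\frac{\psi_r}2=\beta\,\Phi(n).
\]
This is~\eqref{eq:dual}, and Theorem~\ref{thm:frac} is proved.

\section{Asymptotic robustness}\label{sec:asym}

Following~\cite{MSS}, let $\alpha_K$ be the supremum of all $\alpha$ such that every weighted graph has a matching $M$ with $w(M_k)\ge\alpha\OPT_k$ for all $k\ge K$. It is shown in~\cite[Section~4.1]{MSS} that $\alpha_K\le\rho$ for every $K$. We prove that this bound is attained in the limit. In this section and the next, $\calI$ is either the set of matchings of a graph or the intersection of two matroids.

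\begin{theorem}\label{thm:asym}
For every $\eps>0$, there is a $K\in\nats$ such that, for every such system $\calI$ and all non-negative weights, some $M\in\calI$ satisfies $w(M_k)\ge(\rho-\eps)\OPT_k$ for all $k\ge K$. In particular,
\[
\lim_{K\to\infty}\alpha_K=\frac{2+\sqrt2}4.
\]
\end{theorem}

The plan is to round the point given by Theorem~\ref{thm:frac}. Rounding may lose a bounded number of heavy elements, so we first fix enough of them to make this loss negligible.

\subsection{Rounding a fractional solution}

We use the following part of~\cite[Theorem~1.1]{CVZ}.

\begin{theorem}[Chekuri, Vondr\'ak, Zenklusen (2011)]\label{thm:CVZ}
Let $\calI$ be the set of matchings of a (not necessarily bipartite) graph or the intersection of two matroids, and fix $0<\gamma\le1/2$. There is a polynomial-time randomized procedure that, given $x\in\con(\calI)$, returns $I\in\calI$ with $\E[\chi_I]=(1-\gamma)x$ such that, for all $Q\subseteq E$, $\delta\in[0,1]$, and $0\le\mu\le\E[|I\cap Q|]$,
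\[
\Pr\bigl(|I\cap Q|\le(1-\delta)\mu\bigr)\le\exp(-\mu\gamma\delta^2/20).
\]
\end{theorem}

\begin{lemma}\label{lem:round}
For every $0<\delta\le1/2$, there is an integer $\ell\ge1$ with the following property. If all weights are at most $W$ and $x\in\con(\calI)$, then with probability at least $1/2$, the set $I$ obtained from Theorem~\ref{thm:CVZ} with $\gamma=\delta$ satisfies
\[
w(I_k)\ge(1-\delta)^2\TOP_k(x)-\ell W\qquad\text{for all }k\in\nats.
\]
\end{lemma}

\begin{proof}
Choose $\ell$ with $\sum_{j\ge\ell}\exp(-\delta^3j/40)\le1/2$. Order $E$ by non-increasing weight. For each integer $j$ with $\ell\le j\le x(E)$, let $Q_j$ be the shortest prefix with $x(Q_j)\ge j$. Apply Theorem~\ref{thm:CVZ} to $Q_j$ with $\mu=(1-\delta)j\geq j/2$. By a union bound, with probability at least $1/2$ we have $|I\cap Q_j|\ge(1-\delta)^2j$ for all these $j$.

Each set $E_t$ is a prefix. If $x(E_t)\ge\ell$, it contains $Q_j$ for $j=\lfloor x(E_t)\rfloor$. In either case, we get $|I\cap E_t|\ge(1-\delta)^2x(E_t)-\ell$, and therefore
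\[
\min\{k,|I\cap E_t|\}\ge(1-\delta)^2\min\{k,x(E_t)\}-\ell.
\]
Now integrate over $t\in[0,W]$ and use~\eqref{eq:top}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asym}}

We may assume $\eps\le1$. Let $\delta:=\eps/5$ and $p:=\lceil1/\delta\rceil$, and take $\ell$ from Lemma~\ref{lem:round}. Put $L_i:=2^ip\ell$ for $0\le i\le p$, and $K:=pL_p$. The $p$ differences $\OPT_{L_{i+1}}-\OPT_{L_i}$ sum to at most $\OPT_K$. Hence some $L\in\{L_0,\dots,L_{p-1}\}$ satisfies
\begin{equation}\label{eq:L}
\OPT_{2L}-\OPT_L\le\delta\OPT_K.
\end{equation}

Let $S:=O^L$, and consider the contraction $\calI':=\{N\subseteq E\setminus S:S\cup N\in\calI\}$ on the elements that can be added to $S$. This is again a matching system or an intersection of two matroids. It has the following two properties.
\begin{itemize}
\item Every element of $\calI'$ has weight at most $W:=\OPT_L/L$. Otherwise, we could improve $S$ by adding the element (if $|S|<L$) or by exchanging it for a lightest element of $S$ (if $|S|=L$). Note that $\ell W\le\delta\OPT_L$.
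\item The optimal values of $\calI'$ satisfy $\OPT'_k\ge\OPT_k-\OPT_{2L}$. This follows from Lemma~\ref{lem:augment} for $S$ and $O^k$, because the discarded elements form an independent set of size at most $2L$.
\end{itemize}
Theorem~\ref{thm:frac} and Lemma~\ref{lem:round} now yield a set $I\in\calI'$ with
\[
w(I_k)\ge(1-\delta)^2\rho\,(\OPT_k-\OPT_{2L})-\delta\OPT_L\qquad\text{for all }k\in\nats.
\]

Let $M:=S\cup I$ and $k\ge K$. Since $L\le\delta k$, we have $w(I_{k-L})\ge(1-\delta)w(I_k)$. Using~\eqref{eq:L}, we conclude that
\begin{align*}
w(M_k)&\ge\OPT_L+(1-\delta)\,w(I_k)\\
&\ge(1-\delta)^3\rho\,(\OPT_k-\OPT_{2L}+\OPT_L)-\delta\OPT_L\\
&\ge\bigl((1-\delta)^4\rho-\delta\bigr)\OPT_k\ \ge\ (\rho-\eps)\OPT_k.
\end{align*}
This proves Theorem~\ref{thm:asym}.

For fixed $\eps$, the set $M$ can be found in expected polynomial time. Indeed, by~\eqref{eq:top}, a most robust fractional point solves a linear program over $\con(\calI')$ with polynomially many additional constraints. The rounding is repeated until it succeeds.

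\section{Maximum priority matching}

In the \emph{maximum priority} problem, we are given $\mu_1,\dots,\mu_n\ge0$ and seek a set $M\in\calI$ maximizing $\sum_k\mu_kw(M_k)$. The problem is NP-hard for matchings~\cite{HR}, and a $1/\ln(4)$-approximation was given in~\cite{MSS}. By Lemmas~\ref{lem:realize} and~\ref{lem:path}, a single longest path computation gives a deterministic $9/11$-approximation. With randomization, we can get arbitrarily close to the optimum.

\begin{corollary}\label{cor:priority}
For every fixed $\eps>0$, the maximum priority problem for matchings and for matroid intersection has a randomized polynomial-time $(1-\eps)$-approximation algorithm.
\end{corollary}

\begin{proof}
Let $\delta:=\min\{\eps,1\}/2$, take $\ell$ from Lemma~\ref{lem:round}, and put $L:=\lceil\ell/\delta\rceil$. Let $M^*$ be an optimal solution. By enumeration, we may assume that $S:=M^*_L$ is known and that $|M^*|>L$. Let $W$ be the smallest weight in $S$, so that $\ell W\le\delta w(S)$.

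Contract $S$ and delete all elements heavier than $W$. Using~\eqref{eq:top} and linear programming, find a point $x$ in the polytope of the resulting system that maximizes $\sum_{k>L}\mu_k\TOP_{k-L}(x)$. The incidence vector of $M^*\setminus S$ is a feasible choice. Round $x$ to a set $I$ as in Lemma~\ref{lem:round}, and let $M:=S\cup I$. Then $w(M_k)=w(M^*_k)$ for $k\le L$. With probability at least $1/2$, we also have
\[
w(M_k)\ge(1-\delta)\,w(S)+(1-\delta)^2\TOP_{k-L}(x)\qquad\text{for all }k>L.
\]
Multiplying by $\mu_k$ and summing shows that $M$ achieves at least $(1-\delta)^2\ge1-\eps$ times the optimum.
\end{proof}

\section{Conclusion and future research}

The path with weights $1,\sqrt2,1$ was known to be the worst case for the deterministic game. We have shown that it also determines the exact ratio of the fractional and asymptotic games. For the randomized game, the best guarantee $\alpha^*$ over all weighted graphs now satisfies
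\[
0.818<\frac9{11}\le\alpha^*\le\frac{2+\sqrt2}4<0.854.
\]
Its exact value remains open. Matuschke, Skutella, and Soto~\cite{MSS} conjectured that $\alpha^*=\lim_{K\to\infty}\alpha_K$. By Theorem~\ref{thm:asym}, their conjecture is equivalent to $\alpha^*=(2+\sqrt2)/4$.

Theorem~\ref{thm:frac} does not settle this conjecture, because $\E[w(S_k)]$ can be smaller than $\TOP_k(\E[\chi_S])$, and our rounding controls the loss only for large $k$. We also do not know whether the flow of Section~\ref{sec:algorithm} can always be chosen to be $\rho$-robust. A positive answer would prove the conjecture and give the exact randomized ratio for all $2$-extendible systems.

\end{document}
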